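# Jet flavour from flavour-blind grooming, for any number of emissions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define the flavour of an anti-$k_t$ jet using only its own constituents, without changing its momentum, and selecting the particles to be counted without reference to their flavour. The best previous definition of this kind is infrared and collinear safe through NNLO and fails at the next order. Using the exact tree-level matrix elements of massless QCD, we prove that wrong flavour assignments are power suppressed for any number of soft and collinear emissions, in the initial or final state, with any hierarchy among them.

## 1 Introduction

A jet cross section can be calculated order by order only if the jets are insensitive to soft emission and collinear splitting. This requirement, infrared and collinear (IRC) safety, runs through Salam's lectures on QCD [1], which end with the anti-$k_t$ algorithm [2]. Those lectures are a review, and the safety they describe is that of the jets' *momenta*. Our aim is to extend it to the jets' *flavour*.

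### 1.1 Jets and flavour

Give each parton a flavour vector $f_i$, which counts quarks minus antiquarks of each species. The obvious label for a jet is the sum of the $f_i$ of its constituents. This is unsafe at next-to-next-to-leading order (NNLO), because an arbitrarily soft gluon can split into a $q\bar q$ pair of which only one member enters the jet [3].

One remedy is to search the event for flavoured particles that should cancel each other. This is done by flavour-$k_t$ [3] and flavoured anti-$k_t$ [4], whose jets differ from anti-$k_t$ jets, and by flavour dressing [5] and interleaved flavour neutralisation [6], whose jets do not. All four need flavour information from outside the jet. They are designed to be safe to all orders, and the strongest evidence comes from numerical tests through order $\alpha_s^6$ [6]. Those tests also found failures, between orders $\alpha_s^2$ and $\alpha_s^4$, in the original versions of the first three.

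A second remedy, due to Caletti, Larkoski, Marzani and Reichelt [7], is to groom the jet using momenta alone and count the flavour that survives. Their version of Soft Drop [8] is safe through NNLO but fails at N³LO. They left open the construction of an all-order version.

One can also tolerate some infrared sensitivity and calculate it, using a fragmentation function, a resolution scale or the quark mass [9, 10]. Many of these approaches are compared in Ref. [11].

### 1.2 What is shown here

We construct a flavour-blind groomer, *gap drop*, that works at every multiplicity. Consider an event with $n$ partons, consisting of a hard configuration plus radiation that is soft or collinear at a scale $\epsilon$. We prove that any tree diagram whose underlying hard flavours would give different jet labels is suppressed by a factor

$$
\epsilon^{\kappa_n},\qquad \kappa_n\propto \frac1{n+1}.
$$

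The only exceptions are hard configurations in a set whose volume itself vanishes as a power of $\epsilon$. The precise statement is in Section 4.3. As far as I know, no such bound at arbitrary multiplicity has been proved for any definition of jet flavour.

Our criterion of safety is the one tested in Ref. [6]: the rate at which unresolved real emissions change the labels must vanish as a power. We do not bound loop amplitudes. The last step, from this criterion to finite cross sections at all orders, relies on standard power counting and real–virtual cancellation [12, 13], as it does for other jet observables.

## 2 Considering a soft quark pair

### 2.1 Why a fixed boundary fails

Soft Drop keeps an emission with momentum fraction $z$ and angle $\Delta$ if $z>z_{\rm cut}(\Delta/R)^\beta$. For $\beta>0$ it removes soft wide-angle pairs and keeps hard collinear ones, as it should.

However, the boundary extends to arbitrarily small $z$ and $\Delta$. Everywhere along it there are $q\bar q$ pairs, of comparable energies and angles, with one member on each side. Their rate is scale invariant, so they give a divergence $\alpha_s^2\int d\Delta/\Delta$ [7].

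A flavour-blind groomer cannot tell which particles form such a pair. It can, though, move its boundary away from *all* particles, by choosing $\beta$ in a gap between them. A single choice for the whole jet would let extremely collinear emissions alter the fate of hard particles. We therefore make a separate choice for each range of $\ln\Delta$.

Jet-dependent grooming thresholds have been used for other purposes [14]. We also borrow the ideas of grooming at all angular scales [15] and of imposing a condition on cones of every radius [16].

### 2.2 The gap-drop algorithm

Start from an anti-$k_t$ jet of radius $R$, and choose parameters $R_0>R$ and $0<\beta_-<\beta_+$. Let $z_j$ be constituent $j$'s share of the jet's scalar transverse momentum, and let $\Delta_{ij}$ be the rapidity–azimuth distance. For each constituent $i$, and $r\le R$, define

$$
z_i(r)=\sum_{j:\,\Delta_{ij}<r}z_j,\qquad t=\ln\frac{R_0}{r},\qquad \ell_i(t)=\ln\frac1{z_i(r)} . \tag{1}
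$$

The sum includes $i$ itself and always runs over the ungroomed jet.

Introduce *levels* $k=0,1,2,\dots$, starting at $t_k=2^k\ln(R_0/R)$. The *score* of $i$ at level $k$ is

$$
s_{ik}=\max_{t\ge t_k}\ \varphi_k(t)\,\ell_i(t),\qquad 
\varphi_k(t)=\min\Big(\frac1t,\frac{t_{k+1}}{t^2}\Big). \tag{2}
$$

Roughly, this is the value of $\beta$ that the particle needs in order to survive at that level. The algorithm is as follows.

1. Call a constituent a *candidate* if all its scores are below $\beta_+$.
2. At each level, mark the candidates' scores that lie in $[\beta_-,\beta_+]$, together with the two endpoints. Let $\beta_k$ be the midpoint of the longest gap between consecutive marks, taking the lowest in case of a tie.
3. Keep constituent $i$ if $s_{ik}<\beta_k$ for every $k$.
4. Label the jet with the net flavour of the kept constituents. Its momentum remains that of the original jet.

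The maximum in Eq. (2) is attained at $t_k$ or at one of the distances $\Delta_{ij}$. Since $s_{ik}\le \ln(1/z_i)/t_k$, only finitely many levels matter. For $N$ constituents the cost is $O(N^2\ln N)$ for sorting, plus $O(N^2)$ per level.

In an event with $n$ partons there are at most $n+1$ gaps at each level. So, if constituent $u$ is kept and constituent $v$ is not, there is a level at which

$$
s_{vk}-s_{uk}\ \ge\ g\equiv\frac{\beta_+-\beta_-}{n+1}. \tag{3}
$$

This also holds when $v$ is not a candidate, because one of its scores is then at least $\beta_+$.

### 2.3 Example: one or two partons

A lone parton has zero scores and is kept. Now take two partons separated by $\Delta<R$, the softer having fraction $z$, and suppose $(R/R_0)^{\beta_-}<1/2$. The harder one has all its scores below $\beta_-$. The largest score of the softer one is $\ln z/\ln(\Delta/R_0)$, and it is kept when this is below $(\beta_-+\beta_+)/2$.

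For $\beta_-=1$, $\beta_+=3$ and $R_0=\sqrt{10}\,R$, the condition reads $z>0.1\,(\Delta/R)^2$. On such jets, gap drop is ordinary Soft Drop.

## 3 Matrix elements with many unresolved partons

We next need to know how far apart the two ends of a quark line can be. Logarithmic power counting in physical gauges, and the suppression of soft quarks, are classic results [13, 17, 18]. Here we derive them as an inequality that holds point by point, for all hierarchies of energies and angles at once.

### 3.1 Hard configurations and unresolved emissions

Consider hadron collisions that produce $n$ massless partons, possibly with on-shell $W$ or $Z$ bosons. Set $\sqrt s=1$ and measure angles by $\theta_{ij}=|\hat p_i-\hat p_j|$.

A *hard configuration* $H$ contains the bosons and $m$ massless momenta $P_a$. Its energies, mutual angles and angles to the beams are at least some fixed $c_0>0$. An event is *$\epsilon$-close* to $H$ if:

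- each parton has energy at most $\epsilon$, or lies within an angle $\epsilon$ of a beam or of some $P_a$;
- the partons within an angle $\epsilon$ of $P_a$ have total energy within $\epsilon$ of that of $P_a$;
- the boson momenta agree to within $\epsilon$.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if this holds both ways. Constants may depend on $n$, $c_0$, the process and the jet parameters, but not on the event or on $\epsilon$. We always take $\epsilon$ sufficiently small.

Order the partons by energy, breaking ties arbitrarily. The hardest parton within an angle $\epsilon$ of $P_a$ is the *leading* parton $h_a$. We treat each beam as an object harder than every parton, and assign it $E=\theta=1$ in the ratios below.

Let $\theta_i$ be the angle from parton $i$ to the nearest harder object. Leading partons have $E_i\asymp\theta_i\asymp1$, while all others have $E_i\theta_i\lesssim\epsilon$. The natural weight for the event is

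$$
W=\prod_{i\ \text{non-leading}}\frac1{E_i^2\theta_i^2}. \tag{4}
$$

Multiplied by phase space, it gives the familiar $\frac{dE}{E}\frac{d\theta}{\theta}$ for each emission.

### 3.2 From diagrams to emission trees

In a tree diagram $D$, call the path between the two incoming partons the *spine*. Any line off the spine carries a sum $q$ of outgoing momenta. Call it *unresolved* if $q^2\le\mu$, where $\mu$ is a small constant independent of $\epsilon$.

For a line on the spine, let $Q$ and $Q'$ be the total outgoing momenta on the sides of the $+z$ and $-z$ beams. With $p^\pm=E\pm p_z$,

$$
-q^2=Q^-Q'^+ +Q_\perp^2 . \tag{5}
$$

Call the line unresolved if $Q^-\le\mu$ or $Q'^+\le\mu$.

We choose $\mu$ well below the bosons' squared masses, the light-cone components of the bosons and leading partons, and the squared invariant mass of any leading parton with a harder parton. All these quantities are bounded away from zero. In particular, $Q^-\le\mu$ implies that $Q'^+$ and the energy of the line are both $\asymp1$. The other beam is treated symmetrically.

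Every line further out than an unresolved line is unresolved too. Indeed, $q^2$ and $Q^-$ decrease as particles are removed, and a line branching off the spine has $q^2\le q^+q^-\le Q^-$. The diagram thus consists of a *core* with unresolved branches attached. Every propagator in the core has $|q^2|\ge\mu^2$.

The *head* of an unresolved line is the hardest object in its branch, which for a spine line is the beam. Follow an outgoing parton $i$ inwards for as long as it is the head. There are two possibilities.

- It reaches the core. We then call $i$ a *root*. By the choice of $\mu$, every leading parton is a root.
- It joins a line with a harder head $\pi(i)$. We then call $(i,\pi(i))$ a *link*.

Let $F_i$ be the net flavour in the largest branch headed by $i$. A link is *flavoured* if $F_i\ne0$, that is, if this branch is attached by a quark line. Flavour conservation gives

$$
f_i=F_i-\sum_{l:\,\pi(l)=i}F_l . \tag{6}
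$$

The $F_{h_a}$ are the flavours that leave the core along the hard directions. We call them the *Born flavours* of $D$.

### 3.3 Propagators and vertices

We use Feynman gauge in the core and temporal gauge, $A^0=0$, on unresolved lines. This is allowed because the choice depends only on which external legs lie on each side of a line. The recursion that sums the tree diagrams [19] then builds a gauge transform of the same solution of the classical field equations, and so gives the same amplitude.

Take an unresolved line with energy $E$ and head $h$. Let $\nu=(1,\hat\nu)$ be the null direction of $h$, and define

$$
\tau=\sum_{l}E_l\theta_{lh}^2,\qquad \omega^2=\tau/E , \tag{7}
$$

where $l$ runs over the outgoing partons in its branch. Then $E\asymp E_h$, $\omega\lesssim1$, and

$$
|q^2|\asymp E\tau,\qquad q=E\,\big(\nu+O(\omega)\big). \tag{8}
$$

Off the spine, the first relation holds because $q^2=\sum_{l<l'}E_lE_{l'}\theta_{ll'}^2$ lies between $E_h\tau$ and $2E\tau$. On the spine it follows from Eq. (5), with $Q^-=\tau/2$ and $Q_\perp^2\le Q^-$. The second relation is the Cauchy–Schwarz inequality applied to $\sum_l E_l\theta_{lh}$.

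The gluon numerator is $\delta_{ab}-q_aq_b/E^2$, with $a,b$ spatial indices. It has eigenvalue $1$ transverse to $\vec q$ and eigenvalue $q^2/E^2=O(\omega^2)$ along it. It is therefore a sum of three terms $\pm e_ae_b$, with

$$
|e|\lesssim1,\qquad |e\cdot\hat\nu|\lesssim\omega . \tag{9}
$$

For a quark, $(\gamma\!\cdot\! q)\gamma^0$ is Hermitian, with eigenvalues $E\pm|\vec q\,|$. The larger belongs to massless spinors along $\vec q$, and the smaller is $O(E\omega^2)$. So $\gamma\!\cdot\! q$ is a sum of four terms $\pm\chi\bar\chi$, with

$$
|\chi|\lesssim\sqrt E,\qquad |(\gamma\!\cdot\!\nu)\chi|\lesssim\sqrt E\,\omega . \tag{10}
$$

External states obey the same bounds with $\omega=0$. We can now estimate each vertex separately. Colour factors and the finite sums over states affect only the constants.

Consider a three-point vertex outside the core. Its inner line $x$ has head $h$. One outer line, $y$, has the same head, and the other, $w$, has head $i$, with $\pi(i)=h$. Define $\Psi_i^2=\tau_x/E_i$. We have $\tau_y\le\tau_x$, and $\theta_{li}^2\le2\theta_{lh}^2+2\theta_{ih}^2$ gives $\tau_w\lesssim\tau_x$. Hence $\omega_x,\omega_y,\omega_w\lesssim\Psi_i$, and

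$$
\Psi_i\ge\theta_{ih},\qquad 
\Psi_i^2\gtrsim\frac{E_l}{E_i}\,\theta_{li}^2\quad\text{for every } l \text{ in branch } w . \tag{11}
$$

All three lines thus satisfy the second part of Eq. (8), and Eqs. (9) and (10), with the common direction $\nu$ of $h$ and with $\omega$ replaced by $\Psi_i$.

Each term of the three-gluon vertex contracts one polarisation with a momentum. The vertex is therefore $\lesssim E_x\Psi_i$.

For the quark–gluon vertex, set $\bar\nu=(1,-\hat\nu)$ and replace each spinor by $\frac14(\gamma\!\cdot\!\nu)(\gamma\!\cdot\!\bar\nu)\chi$. By Eq. (10), this changes it by $O(\sqrt E\,\Psi_i)$. What remains contains

$$
(\gamma\!\cdot\!\nu)(\gamma\!\cdot\! e)(\gamma\!\cdot\!\nu)=2(\nu\!\cdot\! e)\,\gamma\!\cdot\!\nu=O(\Psi_i).
$$

The vertex is thus $\lesssim\sqrt{EE'}\,\Psi_i$, where $E$ and $E'$ are the energies of its two quark lines.

Dividing by $|q_x^2|\asymp E_xE_i\Psi_i^2$, we find that the vertex and its inner denominator contribute at most a constant times $1/(E_i\Psi_i)$. There is a further factor $\sqrt{E_i/E_h}$ when $w$ is a quark line.

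A four-gluon vertex creates two links, from partons $i$ and $i'$. Define $\Psi_i$ and $\Psi_{i'}$ in the same way, so that Eq. (11) still holds. The contribution is $\lesssim1/(E_x\tau_x)\lesssim1/(E_i\Psi_i\,E_{i'}\Psi_{i'})$, which has the same form.

The core is bounded. Multiplying all the factors, the amplitude $A_D$ of the diagram obeys

$$
\frac{|A_D|^2}{W}\lesssim
\prod_{\substack{\text{non-leading}\\ \text{roots}}}\!E_i^2\theta_i^2\ \ 
\prod_{\text{links}}\frac{\theta_i^2}{\Psi_i^2}\ \ 
\prod_{\substack{\text{flavoured}\\ \text{links}}}\frac{E_i}{E_{\pi(i)}} . \tag{12}
$$

Every factor on the right is bounded, since $\theta_i\le\theta_{i\pi(i)}\le\Psi_i$. We may therefore retain whichever factors we like.

A flavoured link $(i,j)$ supplies the factors $E_i/E_j$ and $\theta_i^2/\Psi_i^2\le\theta_i^2/\theta_{ij}^2$. If $j$ is a parton that is not a root, Eq. (11) also gives

$$
\frac{E_i}{E_j}\,\frac{\theta_j^2}{\Psi_j^2}\lesssim\frac{\theta_j^2}{\theta_{ij}^2}.
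$$

The resulting bound $|A_D|^2/W\lesssim\theta_j^2/\theta_{ij}^2$ holds for the other types of $j$ as well. For a non-leading root it follows from the first product in Eq. (12). For a leading parton or a beam it holds because $\theta_j\asymp1$.

### 3.4 Summary

For a parton $i$ and a harder object $j$, define

$$
\rho_{ij}=\min\Big(\frac{E_i}{E_j},\ \frac{\theta_i}{\theta_{ij}},\ \frac{\theta_j}{\theta_{ij}}\Big). \tag{13}
$$

We have proved the following.

> **Lemma 1.** Every tree diagram satisfies $|A_D|^2\lesssim W$. If it has a non-leading root, then $|A_D|^2\lesssim\epsilon^2W$. For each flavoured link $(i,j)$, it satisfies $|A_D|^2\lesssim\rho_{ij}W$.

So a quark line is suppressed if its two ends have very different energies, or if one end is much closer to a harder object than to the other end.

## 4 Infrared and collinear safety

From the jet algorithm we need only its usual kinematic safety [2]. Exclude those $H$ that are within $O(\epsilon)$ of a jet cut, or of a tie that affects the outcome of the clustering. For all other $H$:

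- the hard jets of the event correspond one-to-one with those of $H$;
- each jet contains every parton within some fixed angle of its $P_a$;
- its constituents further than $\epsilon$ from those $P_a$ carry total transverse momentum $O(\epsilon)$.

For anti-$k_t$ the reason is that a parton at a small angle $\theta$ from a leading one is at clustering distance $O(\theta^2)$ from it, however soft it is. It is absorbed before any step involving two hard objects or the beam, and the remaining soft partons shift hard momenta by $O(\epsilon)$.

Near the hard directions, $\Delta\asymp\theta$ and $z\asymp E$. It will be convenient to write

$$
\zeta=\epsilon^{1/(1+\beta_+)} .
$$

A candidate has $\ell_i(t)<\beta_+t$ for all $t\ge t_0$, so $z_i(\zeta)\gtrsim\zeta^{\beta_+}=\epsilon/\zeta\gg\epsilon$. It follows that *every candidate lies within $O(\zeta)$ of one of its jet's hard directions.*

### 4.1 Which pairs can be separated?

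> **Lemma 2.** Let $i$ be a non-leading parton and $j$ a harder object. If exactly one of them belongs to the kept set of a given jet, then
> $$
> \rho_{ij}\le\epsilon^{\kappa_n},\qquad \kappa_n=\frac{\beta_+-\beta_-}{4(1+\beta_+)^2(n+1)}. \tag{14}
> $$

To prove this, put $\eta=\epsilon^{\kappa_n}$ and suppose that $\rho_{ij}>\eta$. Call the kept member of the pair $u$ and the other one $v$.

We first locate $v$. If $u$ is non-leading, it lies within $O(\zeta)$ of a leading parton, so $\theta_{uv}<\theta_u/\eta\lesssim\zeta/\eta$. If $u$ is leading, then $u=j$ and $E_i\gtrsim\eta$. This gives $\theta_i\lesssim\epsilon/\eta$ and $\theta_{uv}\lesssim\epsilon/\eta^2$. In both cases

$$
\theta_{uv}\lesssim\zeta/\eta^2 , \tag{15}
$$

which tends to zero with $\epsilon$. Thus $v$ is a constituent of the same jet, and Eq. (3) holds at some level $k$.

Let the score $s_{vk}$ be attained at $t$, corresponding to a radius $r$. Suppose that, for some $\xi\ge0$,

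$$
\ell_v(t)\le\ell_u(t+\xi)+\xi . \tag{16}
$$

We have $\varphi_k(t)\le(1+\xi/t)^2\varphi_k(t+\xi)$, $\varphi_k(t)\le1/t$ and $s_{uk}<\beta_+$. Therefore

$$
g\le s_{vk}-s_{uk}\le\beta_+\big[(1+\xi/t)^2-1\big]+\xi/t .
$$

For $\xi\le t$ this implies

$$
\xi\ge\frac{g\,t}{1+3\beta_+}, \tag{17}
$$

and for $\xi>t$ the same inequality is immediate. We will use it twice.

First, if $\Delta_{uv}<r$, the disc of radius $r-\Delta_{uv}$ about $u$ lies inside the disc of radius $r$ about $v$. Equation (16) then holds with $\xi=-\ln(1-\Delta_{uv}/r)$. Since $t\ge t_0$, Eq. (17) forces $\Delta_{uv}\gtrsim r$, which is of course also true if $\Delta_{uv}\ge r$. Combined with Eq. (15), this gives

$$
t\ge\ln(\eta^2/\zeta)-O(1). \tag{18}
$$

Second, we now know that $\theta_u>\eta\,\theta_{uv}\gtrsim\eta r$. For a small enough constant $c$, the disc of radius $c\eta r$ about $u$ contains nothing harder than $u$. Hence

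$$
z_u(c\eta r)\lesssim E_u\le E_v/\eta\lesssim z_v(r)/\eta ,
$$

and Eq. (16) holds with $\xi=\ln(1/\eta)+O(1)$.

Insert this value and Eq. (18) into Eq. (17), and divide by $\ln(1/\epsilon)$. The result is

$$
\kappa_n\,(1+3\beta_++2g)\ \ge\ \frac{g}{1+\beta_+}-O\Big(\frac1{\ln(1/\epsilon)}\Big).
$$

But $\kappa_n=g/[4(1+\beta_+)^2]$ and $2g\le\beta_+$, so the left side is at most $\frac{1+4\beta_+}{4+4\beta_+}\,\frac{g}{1+\beta_+}$. For small $\epsilon$ this is a contradiction, and the lemma is proved.

### 4.2 The fate of the hard partons

Because the thresholds depend on the event, we must check that unresolved radiation cannot change which hard partons survive.

> **Lemma 3.** Outside an exceptional set of hard configurations, of volume $O(\epsilon^\gamma)$ for some $\gamma>0$, the parton $h_a$ is kept in the event if and only if $P_a$ is kept in $H$.

The momentum fractions of the $h_a$ and the $P_a$ exceed some constant $z_*$. Put $t_*=\ln(1/z_*)/\beta_-$. A disc that contains one of them, and has $t>t_*$, contributes less than $\beta_-$ to any score. Both $h_a$ and $P_a$ therefore pass every level with $t_k>t_*$, whatever its threshold. Only a bounded number of levels remain, and we call them *shallow*.

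Let $i$ be either $h_a$ or a candidate near $P_a$, and let $k$ be shallow. The whole range $t>t_*$ contributes less than $\beta_-$ to $s_{ik}$. We have just seen this for discs that contain $h_a$. If the disc does not contain $h_a$, then $i$ is a candidate and $r\lesssim\zeta$, so the contribution is at most $\beta_+t_{k+1}/t\to0$.

For $t\le t_*$, the radius and the enclosed momentum are both bounded away from zero. Writing $z_a(r)$ for the profile of $P_a$ in $H$, we have

$$
z_i(r)\ge z_a(r-C\zeta)-C\epsilon,\qquad z_a(r)\ge z_i(r-C\zeta)-C\epsilon .
$$

Reducing $r$ preserves the condition $t\ge t_k$, so these inequalities give

$$
\max(s_{ik},\beta_-)=\max(s_{ak},\beta_-)+O(\zeta). \tag{19}
$$

Call $H$ exceptional if it was excluded at the start of this section, or if either of the following happens at a shallow level of one of its jets:

- a score lies within $\sqrt\zeta$ of $\beta_+$;
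- the longest gap exceeds another gap by less than $\sqrt\zeta$.

Suppose $H$ is not exceptional. By Eq. (19), $h_a$ is a candidate exactly when $P_a$ is, and there are no candidates near a $P_a$ that is not one. Every mark in the event is then within $O(\zeta)$ of a mark in $H$, and conversely. Since $\zeta\ll\sqrt\zeta$, the longest gaps correspond, and the thresholds agree to $O(\zeta)$. Candidates' scores are at least $g/2$ from the threshold, so $h_a$ and $P_a$ receive the same decision.

It remains to bound the exceptional volume. At level $k$, each non-zero score in $H$ equals one of the finitely many functions

$$
\ln\frac1{z_S}\times\Big\{\frac1{t_k},\ \frac1{t_{ab}},\ \frac{t_{k+1}}{t_{ab}^2}\Big\},\qquad t_{ab}=\ln\frac{R_0}{\Delta_{ab}}, \tag{20}
$$

where $z_S$ is the momentum fraction of a non-empty proper subset of the jet. The fractions and positions within a jet can be varied independently, with the recoil taken outside it. The functions in Eq. (20), together with the constant function, are linearly independent, as their distinct singularities show.

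The first exceptional condition says that a non-trivial linear combination of these functions is small. So does the second. It concerns $(x_4-x_3)-(x_2-x_1)$ for marks $x_1<x_2\le x_3<x_4$, and the score $x_2$ cannot cancel from this expression.

A real-analytic function that is not identically zero has modulus below $\delta$ on a volume $O(\delta^{\gamma'})$ of a compact region, for some $\gamma'>0$. This is a standard consequence of the Łojasiewicz inequality [20]. Taking $\delta=\sqrt\zeta$ completes the proof. The same bound holds for an $O(\epsilon)$ neighbourhood of the exceptional set.

### 4.3 The flavour of the jet

Let $K$ be the kept set of a jet, and let $\mathbf 1_K$ be its indicator, which vanishes on the beams. For any diagram, summing Eq. (6) over $K$ gives the exact identity

$$
\sum_{i\in K}f_i=\sum_{\text{roots } i\in K}F_i+\sum_{\text{links}}F_i\,\big[\mathbf 1_K(i)-\mathbf 1_K(\pi(i))\big]. \tag{21}
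$$

Define the *Born labels* of $D$ to be the jet labels found by giving each $P_a$ the flavour $F_{h_a}$ and running the algorithm on $H$.

Suppose that all roots of $D$ are leading, and that no flavoured link has exactly one end in $K$. The second sum in Eq. (21) then vanishes, and by Lemma 3 the first is the Born label. Any disagreement thus requires a non-leading root or a separated flavoured link. Lemmas 1 and 2 bound both cases, and we obtain our main result.

> **Theorem.** For any $n$, let an $n$-parton event be $\epsilon$-close to a hard configuration outside the exceptional set, whose volume is $O(\epsilon^\gamma)$. Every tree diagram whose Born labels differ from the gap-drop labels of the event satisfies
> $$
> |A_D|^2\lesssim\epsilon^{\kappa_n}\,W , \tag{22}
> $$
> with $\kappa_n$ given by Eq. (14). The bound is uniform in the energies and angles of the unresolved partons.

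The same statement holds if flavour is counted modulo 2, since equal labels remain equal after that reduction.

### 4.4 The cross section

Assign to each event, by any fixed rule, a hard configuration to which it is $\epsilon$-close. Write the full tree amplitude as $\mathcal M=\sum_\Lambda\mathcal M_\Lambda$, where $\mathcal M_\Lambda$ collects the diagrams with Born labels $\Lambda$. It describes those hard processes dressed with unresolved radiation, with no restriction on where the radiated flavour goes. This is the inclusive combination needed for cancellation against virtual corrections and PDF counterterms.

What one measures is instead $|\mathcal M|^2\delta_{\Lambda\Lambda_0}$, where $\Lambda_0$ denotes the labels of the event. The theorem and Lemma 1 give

$$
\big|\,|\mathcal M|^2\delta_{\Lambda\Lambda_0}-|\mathcal M_\Lambda|^2\,\big|\lesssim\epsilon^{\kappa_n/2}\,W , \tag{23}
$$

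including all interference terms. On the exceptional set, the left side is still $\lesssim W$.

Let us integrate this with a cutoff $E_i\theta_i>\lambda$. Attach each non-leading parton to its nearest harder object. There are finitely many patterns, each consisting of trees based on the leading partons and the beams.

For the tree based on $h_a$, use as variables its total three-momentum, which is $\vec P_a+O(\epsilon)$, and the energies and directions of its members relative to $h_a$. The Jacobian is $\asymp1$. Momentum conservation fixes the two incoming momentum fractions and the transverse momentum of one hard object. The flux and the PDFs are bounded, because the fractions stay away from zero.

What is left is a bounded measure for the hard momenta, and a factor $\frac{dE_i}{E_i}\frac{d\Omega_i}{\theta_i^2}$ for each emission. Each such factor integrates to $O(\ln^2(1/\lambda))$, so

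$$
\sum_\Lambda\int d\Phi_n\,\big|\,|\mathcal M|^2\delta_{\Lambda\Lambda_0}-|\mathcal M_\Lambda|^2\,\big|
\ \lesssim\ \big(\epsilon^{\kappa_n/2}+\epsilon^{\gamma}\big)\,\ln^{2(n-m)}\frac1\lambda . \tag{24}
$$

With $\lambda$ equal to any fixed power of $\epsilon$, the mislabelled cross section vanishes as a power of $\epsilon$, for every $n$.

### 4.5 The size of the exponent

Could another groomer satisfy Lemma 2 with an exponent that falls more slowly than $1/n$? Take a jet with one hard parton, and set $N=n-m$ and $x=\epsilon^{3/N}$. Add partons $l=1,\dots,N$, with energies $x^l$ and angles $\asymp x^{N-l}$ from the hard one, placing the last outside the jet. After adjusting for recoil, the event is $\epsilon$-close to $H$.

Any groomer that keeps the hard parton must separate two consecutive members of this chain. All consecutive pairs have $\rho\gtrsim x=\epsilon^{3/(n-m)}$. The $1/n$ scaling in Lemma 2 is therefore the best possible. This is a statement about kinematics, and we do not claim a matching lower bound on the cross section.

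## 5 Conclusions

Grooming with a fixed boundary gives an unsafe jet flavour because the boundary can pass between a quark and its partner at arbitrarily small scales. Gap drop places the boundary in the widest available gap, separately for each range of scales. It can then separate the two ends of a quark line only where the matrix element is power suppressed.

This provides the extension to arbitrary multiplicity that was left open in Ref. [7]. Compared with Refs. [3–6], it needs no flavour information beyond that of the kept constituents, and its real-emission safety is proved for every number of partons. Lemma 1 makes no reference to the groomer, so it may also help in proving the safety of those algorithms.

We have not derived the loop-level counterpart of Lemma 1. Standard power counting leads one to expect only additional logarithms, which would not overcome the power in Eq. (24). The constant in $\kappa_n$ is small and has not been optimised. The practical size of quark-mass and hadronisation corrections, and the best choice of parameters, will need numerical study.
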